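\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\Ak}{\mathcal{A}_k}
\newcommand{\Poi}{\mathrm{Poi}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}

\title{Testing Closeness of Structured Distributions:\\ Optimal Bounds in All Parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the number of samples needed to decide, with failure probability $\delta$, whether two unknown distributions on $[n]$ are equal or $\eps$-far in $\Ak$-distance. With $L=\ln(1/\delta)$, it is
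\[
\Theta\Big(\min\Big\{\frac{k^{4/5}L^{1/5}}{\eps^{6/5}},\ \frac{k^{2/3}\ln^{4/3}(2+n/k)\,L^{1/3}}{\eps^{4/3}}\Big\}+\frac{\sqrt{kL}+L}{\eps^2}\Big).
\]
The theorem of Diakonikolas, Kane and Nikishkin is the case $n=\infty$, $\delta=1/3$. We also determine, up to a constant factor in all four parameters, the sample complexity of $L_1$ closeness testing for $k$-histograms. It can be polynomially smaller than the $\Ak$ bound. Finally, we show that $\Ak$-closeness testing in the plane has sample complexity $\tilde\Theta(k^{6/7}/\eps^{8/7}+k^{1/2}/\eps^2)$.
\end{abstract}

\section{Introduction}

In closeness testing we receive samples from two unknown distributions $p,q$ and must decide whether they are equal or far apart. For the $L_1$ distance on $n$ points, this takes $\Theta(n^{2/3}/\eps^{4/3}+n^{1/2}/\eps^2)$ samples \cite{CDVV14}. Far fewer suffice when $p$ and $q$ are structured, for example piecewise constant or log-concave. Most of their $L_1$ distance is then visible on some partition of the domain into $k$ intervals, and it is enough to test in the corresponding metric, the $\Ak$-distance.

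Diakonikolas, Kane and Nikishkin \cite{DKN15b} proved that $\Ak$-closeness testing has sample complexity $\Theta(k^{4/5}/\eps^{6/5}+k^{1/2}/\eps^2)$. Their theorem concerns constant failure probability and a continuous or very large univariate domain. It also does not say whether passing to the $\Ak$-distance is optimal for the most basic structured family, the $k$-histograms.

Our main result (Theorem~\ref{thm:main}) gives the optimal sample complexity for every domain size and every failure probability. We then do the same for $k$-histograms (Theorem~\ref{thm:hist}). Here the $\Ak$-distance turns out to lose a polynomial factor, and a new rate $k^{5/6}/\eps$ appears. The same method gives the optimal bound in two dimensions, up to logarithmic factors (Theorem~\ref{thm:dim}).

\subsection{Related and Prior Work}

\noindent{\bf Distribution Property Testing.}
The sample complexity of closeness testing was first studied in \cite{BFR00}. Its optimal dependence on the failure probability, for unstructured distributions, was found in \cite{DGKPP21}. Testing against a known distribution in $\Ak$-distance takes $\Theta(k^{1/2}/\eps^2)$ samples \cite{DKN15a}. See \cite{BDF26} for testing against more general classes of sets.

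\smallskip
\noindent{\bf Comparison with Prior Work.}
The closest work is \cite{DKN17}, which treats the domain $[n]$ with constant failure probability. Put $\ell=\ln(2+n/k)$. That paper proves the lower bound $\Omega(\min\{k^{4/5}/\eps^{6/5},k^{2/3}\ell^{4/3}/\eps^{4/3}\})$, so the lower bound of Theorem~\ref{thm:main} was known for constant $\delta$. It also gives two testers. One loses a factor $\log k$ in the term $k^{2/3}\ell^{4/3}/\eps^{4/3}$, the other loses a factor $\log\ell$, and both lose polylogarithmic factors in the term $k^{1/2}/\eps^2$. We remove these losses. For small $\delta$, the earlier bounds we know of come from repetition, which costs a factor $\log(1/\delta)$.

For $k$-histograms, the upper bounds of \cite{DKN15b,DKN17} are those for the $\Ak$-distance. The lower bound of \cite{DKN17} has $\ell^{1/3}$ in place of $\ell^{4/3}$. Its instances have $O(k+m)$ pieces, where $m$ is the sample size, so it applies to $k$-histograms when $m=O(k)$. We show that the correct power in that range is $\ell^{2/3}$, and that the answer changes form when $m>k$.

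In dimension $d$, Diakonikolas, Kane and Liu \cite{DKL24} gave the upper bound $\tilde O(k^{6/7}/\eps^{\alpha_d})$ with $\alpha_d=O(d^22^{2^{d+1}})$, and the lower bound $\Omega(\min\{k^{6/7}/\eps^{8/7},k\})$ for $d\ge2$. They left the dependence on $\eps$ open. We settle it for $d=2$.

\section{Our Results and Techniques}

\subsection{Basic Definitions}
For univariate $p,q$, the distance $\|p-q\|_{\Ak}$ is the maximum of $\sum_{I\in\cI}|p(I)-q(I)|$ over partitions $\cI$ of the domain into at most $k$ intervals. The domain is $[n]$, and $n=\infty$ refers to densities on $[0,1]$. For densities on $[0,1]^d$, the maximum is over families of $k$ disjoint axis-parallel boxes. A \emph{$k$-histogram} is a univariate distribution that is constant on each part of some partition into at most $k$ intervals. This partition is unknown and may differ for $p$ and $q$.

A tester must answer ``YES'' if $p=q$ and ``NO'' if the distance is at least $\eps$, in each case with probability at least $1-\delta$. Throughout, $0<\delta\le1/3$ and $0<\eps\le\eps_0$, where $\eps_0\le 1/100$ is a universal constant. We write
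\[
L=\ln(1/\delta),\qquad \ell=\ln(2+n/k).
\]
The notation $a\gtrsim b$ means $a=\Omega(b)$.

\subsection{Our Results}

\begin{theorem}[Main]\label{thm:main}
For $2\le k\le n\le\infty$, the sample complexity of $\Ak$-closeness testing is
\[
\Theta\Big(\min\Big\{\frac{k^{4/5}L^{1/5}}{\eps^{6/5}},\ \frac{k^{2/3}\ell^{4/3}L^{1/3}}{\eps^{4/3}}\Big\}+\frac{\sqrt{kL}+L}{\eps^2}\Big).
\]
\end{theorem}

The upper bound carries over to every structured family treated in \cite{DKN15b}, with the same choice of $k$. For histograms one can do better.

\begin{theorem}\label{thm:hist}
For $2\le k\le n\le\infty$, the sample complexity of $L_1$ closeness testing for $k$-histograms is
\[
\Theta\Big(\min\Big\{\frac{k^{4/5}L^{1/5}}{\eps^{6/5}},\ \frac{k^{5/6}L^{1/6}}{\eps},\ \frac{k^{2/3}\ell^{2/3}L^{1/3}}{\eps^{4/3}},\ \frac{k^{3/4}\ell^{1/2}L^{1/4}}{\eps}\Big\}+\frac{\sqrt{kL}+L}{\eps^2}\Big).
\]
\end{theorem}

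For $n=\infty$ and constant $\delta$, this is polynomially smaller than the bound of \cite{DKN15b} whenever $\eps=k^{-a}$ with $1/6<a<3/8$.

\begin{theorem}\label{thm:dim}
Fix $d\ge2$ and $\delta=1/3$, and let $k\ge2$. There is an $\Ak$-closeness tester on $[0,1]^d$ that uses
\[
\Big(\frac{k^{(2d+2)/(2d+3)}}{\eps^{(2d+4)/(2d+3)}}+\frac{k^{1/2}}{\eps^2}\Big)\log^{O_d(1)}(k/\eps)
\]
samples, and every tester needs $\Omega(k^{6/7}/\eps^{8/7}+k^{1/2}/\eps^2)$ samples. For $d=2$ these bounds agree up to logarithmic factors.
\end{theorem}

For $d\ge3$ our two bounds do not match in general. Our tester then improves on \cite{DKL24} only for small $\eps$, and the optimal bound remains open. All our testers run in time polynomial in the sample size and, for finite $n$, in $\log n$. Table~\ref{tab} lists some special cases.

\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|}
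\hline
\bf Problem & \bf This paper & \bf Previous upper bound\\ \hline\hline
$\Ak$, $n=\infty$, $L\le k$ & $\Theta(k^{4/5}L^{1/5})$ & $O(k^{4/5}L)$ \cite{DKN15b}\\ \hline
$\Ak$, $n=k^2$ & $\Theta(k^{2/3}\ell^{4/3})$ & $O(k^{2/3}\ell^{4/3}\log\ell)$ \cite{DKN17}\\ \hline
Histograms, $n=k^2$ & $\Theta(k^{2/3}\ell^{2/3})$ & $O(k^{2/3}\ell^{4/3}\log\ell)$ \cite{DKN17}\\ \hline
Histograms, $n=\infty$, $k^{-1/3}\le\eps\le k^{-1/6}$ & $\Theta(k^{5/6}/\eps)$ & $O(k^{4/5}/\eps^{6/5})$ \cite{DKN15b}\\ \hline
$\Ak$ on $[0,1]^2$, $\eps\ge k^{-5/12}$ & $\tilde\Theta(k^{6/7}/\eps^{8/7})$ & $\tilde O(k^{6/7}/\eps^{\alpha_2})$ \cite{DKL24}\\ \hline
\end{tabular}
\caption{Selected regimes. Each of $\eps$ and $L$ is constant in the rows where it does not appear.}\label{tab}
\end{table}

\subsection{Our Techniques}
Let $m$ be the sample size and $U=m\eps$. For any constant $C>0$, the bounds in Theorems~\ref{thm:main} and~\ref{thm:hist} are within a constant factor of the least $m$ satisfying
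\begin{align}
m&\ge C(\sqrt{kL}+L)/\eps^2,\label{c1}\\
\max\{U^3/k^2,\ \eta U^2/k\}&\ge C\sqrt{\nu L},\label{c2}
\end{align}
where
\[
(\eta,\nu)=(\ell^{-2},m)\ \text{ for Theorem~\ref{thm:main}},\qquad
(\eta,\nu)=(\ell^{-1},\min\{m,k\})\ \text{ for Theorem~\ref{thm:hist}}.
\]
We prove that these conditions are sufficient for large $C$ and necessary for small $C$. The left side of \eqref{c2} measures the signal carried by triples and pairs of nearby samples, and the right side measures the noise.

As in \cite{DKN15b}, we cut the domain at sample points. Discrepancy that spans whole gaps is detected by grouping gaps at several scales, following \cite{DKN15a}. Discrepancy inside gaps is detected by further random cuts, or by dyadic cuts as in \cite{DKN17}. The main new tool is a reweighting of the statistic of \cite{CDVV14} whose exponential moments we can bound under both hypotheses. This gives the optimal dependence on $\delta$. It also lets us average the statistic over many partitions, which avoids a union bound over scales.

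For histograms we also cut each gap into about $m/k$ parts of equal \emph{length}. The density is constant on all but $O(k)$ gaps, so only $O(k)$ samples now share a cell with another. Isolated samples create no noise, a fact also exploited in \cite{DGKPP21}. Thus $\nu$ drops from $m$ to $k$.

The lower bounds hide independent gadgets among noise, in the manner of \cite{DK16,DKN17,DGKPP21}. We place part of the noise exactly on the pairs of points that would reveal the gadget. The contribution of pairs is then governed by the $L_1$ norm of the gadget's second moment matrix. A shifted discrete Hilbert kernel makes this norm $O(\ell^{-2})$, and a random Haar function makes it $O(\ell^{-1})$.

\section{Algorithms for $\Ak$ Closeness Testing}

We may assume $k\ge10L$. Otherwise we increase $k$ to $\lceil10L\rceil$, after which some $m=O(L/\eps^2)$ satisfies \eqref{c1} and \eqref{c2}. This section never uses $k\le n$. For finite $n$ we replace a sample $i$ by a uniform point of $(i-1,i]$, so $p$ and $q$ always have densities. Implied constants do not depend on $C$.

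Put $\mu=m(p+q)$ and $\sigma=m(p-q)$. We call $\mu(I)$ the \emph{mass} of $I$ and $|\sigma(I)|$ its \emph{discrepancy}. A \emph{batch} consists of $\Poi(m)$ samples from each of $p$ and $q$. In the \emph{mass coordinate} $x\mapsto\mu((0,x])$, the locations of a batch form a unit-rate Poisson process on $[0,2m]$, and $F(t)=\sigma([0,t])$ is $1$-Lipschitz.

An event is \emph{likely} if it fails with probability at most $\delta^5\le\delta/81$. Each univariate analysis intersects fewer than $81$ likely events. A batch is likely to have at most $4m$ points. We draw $O(1)$ batches and abort if one is larger, so the sample size is $O(m)$.

\subsection{A Tester for Weighted Partitions}
Given a parameter $v\ge L$, let $\lambda=\sqrt{L/v}\le1$. For a finite partition $\cP$ of the domain, define
\[
V(\cP)=\sum_{I\in\cP}\min\{\mu(I),\mu(I)^2\},\qquad
S(\cP)=\sum_{I\in\cP}\frac{\sigma(I)^2}{1+\sqrt{\mu(I)}+\lambda\mu(I)}.
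\]
Always $V(\cP)\le2m$, and refining $\cP$ does not increase $V$.

\medskip
\noindent\fbox{\parbox{0.97\linewidth}{
{\bf Algorithm} Test-Partitions\\
Input: $v\ge L$, and partitions $\cP_j$ with positive weights $\alpha_j$ summing to $1$.
\begin{enumerate}
\item Draw a fresh batch. For a cell $I$, let $N_I$ be the number of samples in $I$, and let $D_I$ be the number of these from $p$ minus the number from $q$.
\item With $\omega(x)=c_0\min\{\lambda\sqrt x,1\}$, compute
\[Z=\sum_j\alpha_j\sum_{I\in\cP_j:\,N_I\ge2}\omega(N_I)\,\frac{D_I^2-N_I}{N_I}.\]
\item Answer ``NO'' if $Z>C_0L$, and ``YES'' otherwise.
\end{enumerate}}}

\begin{proposition}\label{prop:part}
There are universal constants $c_0,C_0,C_1>0$ such that the following holds whenever $V(\cP_j)\le v$ for all $j$. If $p=q$, the answer ``YES'' is likely. If the \emph{signal} $\sum_j\alpha_jS(\cP_j)$ is at least $C_1\sqrt{vL}$, the answer ``NO'' is likely.
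\end{proposition}

The proof is in Appendix~\ref{app}. We bound the signal in two ways. The first is the Cauchy--Schwarz inequality, combined with $L\le k$.

\begin{fact}\label{fact:cs}
Consider $r=O(k)$ cells, from one or several partitions, with total mass $M$ and total discrepancy $u$. Their terms in $S$ sum to at least $u^2/(r+\sqrt{rM}+\lambda M)$. This is $\Omega(u^2/k)$ if $M=O(k)$, and $\Omega(u^2/(r+\sqrt{kM}))$ if $M\le v$.
\end{fact}

The second is a high-probability analogue of the cubic estimate in \cite{DKN15b}. We write $\vee$ for common refinement, and identify a finite set of points with the partition it induces.

\begin{lemma}\label{lem:cubic}
Fix a partition $\cP$ into intervals. Suppose that $O(k)$ disjoint intervals, each inside a cell of $\cP$, have total mass $O(k)$ and total discrepancy $u$. Let $\Pi'$ be the locations of a fresh batch. Then $S(\cP\vee\Pi')\gtrsim u^3/k^2$ with probability at least $1-\exp(-\Omega(u^3/k^2))$.
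\end{lemma}

\begin{proof}
Work in the mass coordinate and cut the given intervals at the integers. This leaves $O(k)$ pieces $J$. By H\"older's inequality their discrepancies $u_J$ satisfy $\sum_Ju_J^3\gtrsim u^3/k^2$.

Let $X_i$ be the sum of $\sigma(I)^2$ over the cells $I\subseteq[i-1,i+1]$ of $\cP\vee\Pi'$ whose right endpoint lies in $(i,i+1]$. Then $0\le X_i\le4$, and $X_i$ depends only on $\Pi'\cap[i-1,i+1]$. Moreover $S(\cP\vee\Pi')\ge\frac15\sum_iX_i$.

Fix a piece $J=[a,b]\subseteq[i,i+1]$, and let $x$ be the last cell endpoint of $\cP\vee\Pi'$ that is at most $a$. With probability at least $1-1/e$ we have $x\ge a-1$. One of $|F(a)-F(x)|$ and $|F(b)-F(x)|$ is at least $u_J/2$. Since $F$ is $1$-Lipschitz, $J$ contains an interval $J'$ of length $u_J/4$ on which $|F-F(x)|\ge u_J/4$. Given $\Pi'\cap[0,a]$, the first point $y$ of $\Pi'$ after $a$ lies in $J'$ with probability at least $u_J/(4e)$. When both events occur, $[x,y]$ is a cell that contributes at least $u_J^2/16$ to $X_i$.

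Different pieces give different cells, so $\E\sum_iX_i\gtrsim\sum_Ju_J^3$. The $X_i$ with $i$ of a given parity are independent. A Chernoff bound for the parity with the larger expectation finishes the proof.
\end{proof}

\subsection{The General Tester}
Let $W\ge1$ be the least power of two with $W\ge m/k$. For finite $n$, let $h\ge0$ be the least integer with $2^h\ge n/k$, so that $h+1=O(\ell)$. Let $\cD_j$ be the partition of $(0,n]$ at the multiples of $2^j$.

\medskip
\noindent\fbox{\parbox{0.97\linewidth}{
{\bf Algorithm} Test-Closeness-$\Ak$\\
Let $m$ be the least integer satisfying \eqref{c1} and \eqref{c2} for a large constant $C$. All calls use $v=2m$.
\begin{enumerate}
\item Draw two batches, with locations $\Pi$ and $\Pi'$. Let $\cG$ be the partition induced by $\Pi$, and call its cells \emph{gaps}. For $s=1,2,4,\dots,W$, form $\cG_s$ by grouping the gaps, from the left, into \emph{blocks} of $s$ gaps. The last block may be shorter.
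\item Run Test-Partitions on the $\cG_s$, with weights proportional to $s^{1/4}$.
\item Run Test-Partitions on $\cG\vee\Pi'$.
\item If $n<\infty$, run Test-Partitions on $\cG\vee\cD_j$, $0\le j\le h$, with equal weights.
\item Answer ``NO'' if some call does, and ``YES'' otherwise.
\end{enumerate}}}
\medskip

For the analysis, fix a partition $\cI$ into at most $2k$ intervals, with integer endpoints if $n<\infty$. Let $\Gamma$ be its set of endpoints, including both ends of the domain. A gap is \emph{cut} if its closure meets $\Gamma$. A \emph{stub} is a nonempty intersection of a cut gap with an interval of $\cI$. There are $O(k)$ stubs.

\begin{lemma}\label{lem:anchor}
It is likely that every finite union $A$ of closed intervals, each meeting $\Gamma$, satisfies $\mu(A)\le2|\Pi\cap A|+O(k)$. In particular, the stubs then have total mass $O(k)$.
\end{lemma}

\begin{proof}
Work in the mass coordinate and let $r=|\Gamma|$. Choose a point of $\Gamma$ in each component of $A$, and shrink the component until both its ends are at integer distance from that point. The resulting set has integer length $t\ge\mu(A)-2r$. It is described by $2r$ nonnegative integers with sum $t$. The number of such descriptions is at most $e^{t/16}(1-e^{-1/16})^{-2r}\le17^{2r}e^{t/16}$. A fixed set of length $t$ contains at most $t/2$ points of $\Pi$ with probability at most $e^{-t/8}$. Summing over all $t$ above a large multiple of $k$ gives failure probability at most $e^{-k}\le\delta^5$.
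\end{proof}

\begin{lemma}\label{lem:runs}
Assume that $|\Pi|\le4m$ and that the event of Lemma~\ref{lem:anchor} holds. If $\cI$ has total discrepancy at least $U$, then either the stubs have total discrepancy at least $U/2$, or the signal in Step~2 is $\Omega(U^2/\sqrt{km})$.
\end{lemma}

\begin{proof}
Removing its stubs from an interval of $\cI$ leaves a run of whole gaps. Decompose each run into maximal blocks, and let $U_s$ be the total discrepancy of the blocks taken from $\cG_s$. If the stubs carry less than $U/2$, then $\sum_sU_s\ge U/2$.

For $s<W$, maximality implies that each block taken lies in a block of $\cG_{2s}$ containing a cut gap. So there are $O(k)$ of them, and by Lemma~\ref{lem:anchor} their total mass is $O(ks)$. Fact~\ref{fact:cs} gives $S(\cG_s)\gtrsim U_s^2/(k\sqrt s)$. Such $s$ exist only if $W>1$, and then $k\sqrt W=\Theta(\sqrt{km})$. The partition $\cG_W$ has $O(\min\{k,m\})$ cells and mass $2m$, so $S(\cG_W)\gtrsim U_W^2/\sqrt{km}$.

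Thus $S(\cG_s)\gtrsim(W/s)^{1/2}U_s^2/\sqrt{km}$ for every $s$. The weights are $\Theta((s/W)^{1/4})$, and
\[
\sum_s(W/s)^{1/4}U_s^2\ \ge\ \frac{(\sum_sU_s)^2}{\sum_s(s/W)^{1/4}}\ \gtrsim\ U^2.\qedhere
\]
\end{proof}

Condition \eqref{c1} gives
\begin{equation}\label{eq:coarse}
U^2/\sqrt{km}\ge C\sqrt{mL},
\end{equation}
so in the second case of the lemma, Step~2 is likely to answer ``NO''.

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
Completeness follows from Proposition~\ref{prop:part}, since $V\le2m$ always. For soundness, let $\cI$ witness $\|p-q\|_{\Ak}\ge\eps$. By the two lemmas, we may assume that the stubs have total mass $O(k)$ and total discrepancy at least $U/2$.

Suppose first that $U^3/k^2\ge C\sqrt{mL}$, which is at least $CL$. By Lemma~\ref{lem:cubic}, the signal in Step~3 is likely to be $\Omega(C\sqrt{mL})$.

Otherwise \eqref{c2} gives $n<\infty$ and $U^2/(k\ell^2)\ge C\sqrt{mL}$. Decompose the intervals of $\cI$ into maximal dyadic intervals of length at most $2^h$. Each length is used $O(k)$ times. Intersecting these with the stubs gives, for each $j$, a family of $O(k)$ cells of $\cG\vee\cD_j$ with total mass $O(k)$. The total discrepancies $u_j$ of these families satisfy $\sum_ju_j\ge U/2$. By Fact~\ref{fact:cs}, the signal in Step~4 is at least a constant times
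\[
\frac1{h+1}\sum_{j=0}^h\frac{u_j^2}k\ \ge\ \frac{U^2}{4k(h+1)^2}\ \gtrsim\ C\sqrt{mL}.
\]
In both cases, for large $C$, Proposition~\ref{prop:part} shows that the step in question is likely to answer ``NO''.
\end{proof}

\subsection{A Tester for Histograms}
For $0\le i\le\log_2W$, form $\cH_i$ by cutting each gap into $2^i$ intervals of equal length. Here length, written $|\cdot|$, is measured in the original coordinate. Let $\cH$ be the finest of these partitions.

\medskip
\noindent\fbox{\parbox{0.97\linewidth}{
{\bf Algorithm} Test-Closeness-Histograms\\
Run Test-Closeness-$\Ak$, using $(\eta,\nu)=(\ell^{-1},\min\{m,k\})$ to choose $m$, with two changes.
\begin{enumerate}
\item[(a)] Also run Test-Partitions on the $\cH_i$, with equal weights and $v=2m$.
\item[(b)] In Steps~3 and~4, replace $\cG$ by $\cH$ and take $v=\min\{2m,C_2k\}$.
\end{enumerate}}}
\medskip

Let $\cI$ be the common refinement of the partitions of $p$ and $q$. Both $\mu$ and $\sigma$ have constant density on each of its intervals.

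\begin{lemma}\label{lem:noise}
For a universal constant $C_2\ge1$, it is likely that $V(\cH)\le C_2k$.
\end{lemma}

\begin{proof}
The cut gaps contribute at most their mass. By the proof of Lemma~\ref{lem:anchor}, this is $O(k)$ except with probability $e^{-k}$. Any other gap, of mass $w$, splits into $W$ cells of equal mass and contributes $\min\{w,w^2/W\}$. Except with probability $e^{-\Omega(m)}$, these masses $w$ are among the first $4m$ spacings of a unit-rate Poisson process, which are independent standard exponentials. For such a variable, $e^x\le1+xe^x$ gives
\[
\E\exp\big(\tfrac12\min\{w,w^2/W\}\big)\le1+\frac{\E[w^2e^{w/2}]}{2W}=1+\frac8W.
\]
Since $m/W\le k$, the sum of the $4m$ contributions exceeds $66k$ with probability at most $e^{32k-33k}=e^{-k}$. The three failure probabilities sum to at most $\delta^5$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:hist}]
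On the event of Lemma~\ref{lem:noise}, every call satisfies $V\le v$. This gives completeness. For soundness, $\cI$ has total discrepancy $m\|p-q\|_1\ge U$. As before, we may assume that the stubs have total mass $O(k)$ and total discrepancy at least $U/2$. Call a stub $J$ in a gap $G$ \emph{long} if $|J|\ge2|G|/W$, and \emph{short} otherwise.

Suppose the long stubs carry discrepancy at least $U/4$. Then $W\ge2$, so $m>k$. For each long stub $J$, some $\cH_i$ cuts $G$ into cells of length in $(|J|/4,|J|/2]$. One of these cells lies inside $J$ and carries at least a quarter of its discrepancy. Apply Fact~\ref{fact:cs} to all these cells together. The signal in (a) is at least a constant times
\[
\frac{U^2}{k(1+\log_2W)}\ \gtrsim\ \frac{U^2}{\sqrt{km}},
\]
which suffices by \eqref{eq:coarse}.

Otherwise the short stubs carry at least $U/4$. Each meets at most three cells of $\cH$. Intersecting them with these cells gives $O(k)$ pieces of total mass $O(k)$ and total discrepancy at least $U/4$. The calls in (b) have $v=\Theta(\nu)$. If $U^3/k^2\ge C\sqrt{\nu L}$, which is at least $CL$, then Lemma~\ref{lem:cubic} gives enough signal in Step~3.

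In the remaining case $n<\infty$ and $U^2/(k\ell)\ge C\sqrt{\nu L}$. Cut the pieces at the multiples of $2^h$, which adds at most $k$ pieces. A piece of length at least $2$ contains a cell of some $\cH\vee\cD_j$ with at least a quarter of its length. A shorter piece is a union of at most three cells of $\cH\vee\cD_0$, because its endpoints are integers or endpoints of $\cH$. So every piece contains a single cell, from one of the partitions in Step~4, that carries at least a quarter of its discrepancy. By Fact~\ref{fact:cs}, the signal in Step~4 is $\Omega(U^2/(k(h+1)))=\Omega(C\sqrt{\nu L})$.
\end{proof}

\subsection{Higher Dimensions}
As in \cite{DKL24}, we use products of dyadic families built on sample coordinates. In this subsection constants may depend on $d$, we put $\Lambda=\ln m$, and $\tilde\Omega$ hides powers of $\Lambda$.

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:dim}]
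Take $m$ as in the theorem. If the power of the logarithm is large enough, then $U^{d+2}/k^{d+1}$ and $U^2/\sqrt{km}$ both exceed $\sqrt m$ by any prescribed power of $\Lambda$. So does $U^2/k$, which is at least the first quantity when $U\le k$ and at least the second when $U\ge k$. Hence so does $U^{t+2}/k^{t+1}$ for every $0\le t\le d$.

For each coordinate $i$, project a fresh batch to that coordinate to define gaps $\cG^i$ and block partitions $\cG^i_s$, for all powers of two $s\le8m$. Project another fresh batch and keep each point with probability $1/\Lambda$, to obtain $\Pi'_i$. Run Test-Partitions, with $v=2m$ and equal weights, on the $O(\Lambda^d)$ product partitions whose $i$-th factor is $\cG^i\vee\Pi'_i$ or some $\cG^i_s$. Completeness is immediate.

For soundness, use the mass coordinate of the marginal on each axis. With probability at least $0.99$, each axis has at most $4m+1$ gaps, all of mass at most $4\Lambda$. Fix such gaps. Each side of a witnessing box is a union of at most two subintervals of gaps, which we again call stubs, and at most two blocks of each size. Expand the products. The \emph{type} of a resulting box records, for each coordinate, whether its side is a stub and, if not, the block size. Some type has $O(k)$ disjoint boxes $J$ whose discrepancies $u_J$ sum to $\tilde\Omega(U)$. Let $T$ be its set of stub coordinates, and $t=|T|$.

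If $t=0$, these boxes are cells of one partition. Fact~\ref{fact:cs} gives signal $\tilde\Omega(U^2/(k+\sqrt{km}))$, which suffices.

Let $t\ge1$. Let $\cP$ be the product partition with factors $\cG^i$ for $i\in T$ and with the block sizes of the type elsewhere. Let $\cP'$ use $\cG^i\vee\Pi'_i$ for $i\in T$ instead. A subscript $T$ denotes projection to the coordinates in $T$. For $K\in\cP$ and $y\in K_T$, put
\[
F_K(y)=\sigma(\{z\in K: z_i\le y_i\text{ for all }i\in T\}).
\]
This function is $1$-Lipschitz in each variable. Each $J$ lies in some $K$ and has the same sides as $K$ outside $T$. Thus $\sigma(J)$ is an alternating sum of $F_K$ over the corners of $J_T$, and $|F_K|\ge2^{-t}u_J$ at some corner. Every side of $J_T$ has length at least $u_J$. So $J_T$ contains a cube of side $\Omega(u_J)$ on which $|F_K|\gtrsim u_J$. The boxes $J_T$ belonging to the same $K$ are disjoint, whence
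\[
\sum_K\int_{K_T}F_K^2\ \gtrsim\ \sum_Ju_J^{t+2}=\tilde\Omega(U^{t+2}/k^{t+1}).
\]

For $i\in T$ and $G\in\cG^i$, let $y_G$ be the first point of $\Pi'_i$ in $G$, or the left end of $G$ if there is none. These variables are independent, and the law of $y_G$ dominates $e^{-4}/\Lambda$ times Lebesgue measure on $G$. Let $X_K$ be $F_K^2$ evaluated at the points $y_G$ of the sides of $K_T$, and let $X=\sum_KX_K$. Then $\E X=\tilde\Omega(U^{t+2}/k^{t+1})$. A nonzero $X_K$ equals $\sigma(I)^2$ for a cell $I\subseteq K$ of $\cP'$ with mass at most $4\Lambda$, so $S(\cP')\gtrsim X/\Lambda$.

The variables $X_K$ and $X_{K'}$ are independent unless $K$ and $K'$ share a gap in some coordinate of $T$. The sum of $X_{K'}$ over all cells using a given gap is at most $(4\Lambda)^2$. Hence $\mathrm{Var}\,X\le16d\Lambda^2\,\E X$, and $X\ge\E X/2$ with probability at least $0.99$. The signal is then $\tilde\Omega(U^{t+2}/k^{t+1})$, which suffices.
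\end{proof}

\section{Lower Bounds for $\Ak$ Closeness Testing}

Fix a tester for one of our three problems that takes $m$ samples from each distribution, and again let $U=m\eps$. We use the following result.

\begin{theorem}[\cite{DGKPP21}]\label{thm:known}
$L_1$ closeness testing on $k$ points requires $\Omega(k^{2/3}L^{1/3}/\eps^{4/3}+(\sqrt{kL}+L)/\eps^2)$ samples.
\end{theorem}

Each of our problems contains this one. So \eqref{c1} holds with some universal constant, and
\begin{equation}\label{eq:known}
U\gtrsim\sqrt{mL},\qquad U^2/k\gtrsim\max\{1,\sqrt{m/k}\}\sqrt{mL}.
\end{equation}
It remains to prove \eqref{c2} with some universal constant and, for Theorem~\ref{thm:dim}, that $U^4/k^3\gtrsim\sqrt m$. If $U=\Omega(k)$, these follow from the first inequality in \eqref{eq:known}. This covers bounded $k$ as well. So we may assume that $k$, and hence $m$, exceeds a large constant, and that
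\[
\tau:=1000\,U/k\le1.
\]

\subsection{Hiding a Gadget in Noise}
A \emph{gadget} is a random real vector $\phi$, indexed by a finite interval or planar grid, with the following properties. The vectors $\phi$ and $-\phi$ have the same law. Always $\|\phi\|_1=1$ and $\sum_x\phi(x)=0$, and some interval or box $I$ has $|\phi(I)|\ge1/4$.

Draw $\phi$, then draw $t$ independent points from $|\phi|$ and label each point $x$ with the sign of $\phi(x)$. Let $A_t$ be the law of the labelled sequence. Let $A_t^0$ be its law when the labels are replaced by independent fair signs, and put $\eta_t=\|A_t-A_t^0\|_1\le2$. Note that $A_t\le2^tA_t^0$.

Let $R(x,y)=\E[\phi(x)\phi(y)]$. By the symmetry of $\phi$ we have $\eta_0=\eta_1=0$, and $A_2-A_2^0$ equals $\xi\xi'R(x,y)/4$ at the points $x,y$ with labels $\xi,\xi'$. Hence $\eta_2=\sum_{x,y}|R(x,y)|>0$.

Place $B\ge k/6$ disjoint copies of the index set, called \emph{slots}, in the domain. Put $v=\min\{m,B\}$, $a=v/(2B)$ and $b=k/(12B)$. We define random measures $P,Q$ independently on each slot:
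\begin{itemize}
\item With probability $a/2$, draw $\phi$ and set $P=Q=|\phi|/2$.
\item With probability $a/2$, draw $(x,y)$ from $|R|/\eta_2$ and set $P=Q=(\mathbf 1_x+\mathbf 1_y)/4$.
\item With probability $b$, the slot is \emph{active}. Draw $\phi$. In the \emph{null} ensemble set $P=Q=\tau|\phi|/2$. In the \emph{alternative} ensemble set $P=\tau\phi_+$ and $Q=\tau\phi_-$.
\item Otherwise set $P=Q=0$.
\end{itemize}
On a further interval or box, let $P=Q$ be uniform with total $5m$. Then $P$ and $Q$ have equal totals. Let $p,q$ be their normalizations.

\begin{proposition}\label{prop:lb}
If all these pairs $(p,q)$ belong to the class on which the tester is correct, then
\[
vL=O\big(k^2(\eta_2^2\tau^4+\eta_3\tau^6+\tau^8)\big).
\]
In particular, $\eta_2U^2/k+U^3/k^2\gtrsim\sqrt{vL}$.
\end{proposition}

\begin{proof}
Observe independent Poisson processes with intensities $P$ and $Q$, labelled $+$ and $-$. If each has at least $m$ points, run the tester on $m$ randomly chosen points from each. Otherwise answer ``YES''. Under the null, the answer is ``NO'' with probability at most $\delta$.

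Under the alternative, the following hold together with probability at least $0.9$: there are enough points, at most $8m$ slots are of the first two kinds, and the number of active slots is between $k/24$ and $k/6$. The total of $P$ is then at most $9m+\tau k/12\le10m$. Taking one interval or box from each active slot gives
\[
\|p-q\|_1\ge\|p-q\|_{\Ak}\ge\frac{k}{24}\cdot\frac{\tau}{4}\cdot\frac1{10m}>\eps.
\]
So the answer is ``NO'' with probability at least $1/2$. By data processing, the KL divergence of the alternative observation from the null observation is at least $\frac12\ln\frac1{4\delta(1-\delta)}\gtrsim L$.

The slots are independent, so this divergence is at most $B$ times the $\chi^2$-divergence for one slot. List the labelled points of a slot in random order. For a sequence $z$ of length $t$, the two probabilities differ by
\[
b\,e^{-\tau}\frac{\tau^t}{t!}\big(A_t(z)-A_t^0(z)\big).
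\]
Slots of the first kind make the null probability at least $aA_t^0(z)/(2e\,t!)$. Since $|A_t-A_t^0|\le2^tA_t^0$, sequences of length $t$ contribute at most $2e(b^2/a)\,2^t\tau^{2t}\eta_t/t!$ to the $\chi^2$-divergence. We use this bound for $t\ne2$.

For a sequence at two points $x,y$, slots of the second kind make the null probability $\Omega(a|R(x,y)|/\eta_2)$. The difference is $O(b\tau^2|R(x,y)|)$. So sequences of length two contribute $O(b^2\tau^4\eta_2^2/a)$. Summing over $t$ and using $Bb^2/a=O(k^2/v)$ proves the proposition.
\end{proof}

\subsection{Three Gadgets}
Instances on $[n]$ embed in $[0,1]$, so for Theorems~\ref{thm:main} and~\ref{thm:hist} it is enough to treat finite $n$.

\begin{lemma}\label{lem:hilbert}
For $N\ge2$ there is a gadget on $4N$ points with $\eta_2=O(1/\ln^2N)$.
\end{lemma}

\begin{proof}
Let $f(x)=1/x$ for $x\in\mathbb Z+\frac12$ with $|x|<N$, and $f(x)=0$ elsewhere. Then $\|f\|_1\ge2\ln N$. Place $f/\|f\|_1$ on a cycle of length $4N$, with a uniformly random shift and sign. Its positive part has total $1/2$ and occupies at most two intervals, so this is a gadget. Averaging over the shift gives
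\[
\eta_2=\|f\|_1^{-2}\sum_{j\in\mathbb Z}|r(j)|,\qquad\text{where } r(j)=\sum_xf(x)f(x+j).
\]
We have $r(0)=O(1)$ and $r(-j)=r(j)$, and $r(j)=0$ for $j\ge2N$. For $1\le j<2N$, since $f$ is odd,
\[
r(j)=\frac1j\sum_{-N<x<N-j}\Big(\frac1x-\frac1{x+j}\Big)=-\frac2j\sum_{|N-j|<x<N}\frac1x.
\]
If $j\le N/2$, then $|r(j)|\le4/N$. For the other $j$, note that each $x>0$ occurs in the last sum for exactly $2x$ values of $j$. Hence $\sum_{j>N/2}|r(j)|\le(4/N)\cdot2N=8$, and $\sum_j|r(j)|=O(1)$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
If $n/k\le100\max\{1,m/k\}^2$, then $\ell^2=O(\max\{1,\sqrt{m/k}\})$, and \eqref{eq:known} already gives \eqref{c2}. Otherwise take $B=\max\{k,m\}$, so that $v=m$ and $n/B\ge10\sqrt{n/k}$. Use Lemma~\ref{lem:hilbert} with $N=\lfloor(n-1)/(4B)\rfloor$. Then $\eta_2=O(\ell^{-2})$, and Proposition~\ref{prop:lb} gives \eqref{c2}.
\end{proof}

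For histograms the gadget must have $O(1)$ pieces. As in \cite{DKN17}, we choose its scale at random.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:hist}]
If $n<2k$, then \eqref{eq:known} gives \eqref{c2}. Otherwise let $N=2^g$ be the largest power of two with $N\le n/k$, so that $g\gtrsim\ell$. Choose $j$ uniformly from $[g]$, and then a uniform dyadic interval of length $2^j$ in $[N]$. Let $\phi$ equal $2^{-j}$ on a random half of this interval, left or right, and $-2^{-j}$ on the other half. This is a gadget.

The unit Haar vectors $\psi_I$ form an orthonormal basis of the vectors with sum zero. Therefore
\[
R=\frac1g\sum_{j=1}^g\frac{2^j}N\sum_{|I|=2^j}2^{-j}\psi_I\psi_I^{\top}
=\frac1{gN}\Big(\mathrm{Id}-\frac1N\mathbf 1\mathbf 1^\top\Big),
\]
and $\eta_2\le2/g=O(\ell^{-1})$.

Take $B=\lfloor(k-1)/5\rfloor$ consecutive slots, and use the rest of $[n]$ as the further interval. Each of $P,Q$ has at most five constant pieces on each slot, so $p$ and $q$ are always $k$-histograms. Since $v=\Theta(\min\{m,k\})$, Proposition~\ref{prop:lb} gives \eqref{c2}.
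\end{proof}

In the plane we use the tilted square of \cite{DKL24}, together with their idea of a random monotone map that hides the positions of three points. We include short proofs of both. Proposition~\ref{prop:lb} then removes the cap at $k$ from their lower bound.

\begin{lemma}\label{lem:ramsey}
For all $N$ and $\zeta>0$ there are $N'$ and a random increasing map $f:[N]\to[N']$ such that, for any two $3$-element sets $T,T'$, the laws of $f(T)$ and $f(T')$ are within $L_1$ distance $\zeta$.
\end{lemma}

\begin{proof}
By the minimax theorem, the least possible sum of these distances over all pairs $T,T'$ equals
\[
\max_{\psi}\ \min_f\ \sum_{T,T'}\big(\psi_{T,T'}(f(T))-\psi_{T,T'}(f(T'))\big),
\]
where each $\psi_{T,T'}$ maps $3$-element subsets of $[N']$ to $[-1,1]$. Given $\psi$, color each such subset by the list of all its values, rounded down to multiples of $\zeta/N^6$. The number of colors is bounded independently of $N'$. For large $N'$, Ramsey's theorem gives a monochromatic set of size $N$. The increasing map onto this set makes the sum at most $\zeta$.
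\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:dim}]
By appending uniform coordinates, it suffices to treat $d=2$. Choose a fair sign $\gamma$. For $i\in[N]$ and $\alpha,\beta\in\{\pm1\}$, give the point $(\alpha i,\beta(N+1-i))$ the value $\gamma\alpha\beta/(4N)$. Each quadrant has total $\pm1/4$. Applying independent maps from Lemma~\ref{lem:ramsey} to the $2N$ values of each coordinate gives a gadget.

Consider three draws before the maps are applied. Except with probability at most $3/N$ their indices $i$ are distinct, and we condition on these indices. Consider three operations: negate $\alpha$ for the draw with the least index, negate $\beta$ for the draw with the greatest index, or negate $\gamma$. Each preserves probabilities and the order of the draws in both coordinates. Together they generate all sign changes of the three labels. So the labels are uniform given the two orders.

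After the maps are applied, the conditional law of the three locations is within $2\zeta$ of a law that depends only on the two orders. Thus $\eta_2\le\eta_3=O(1/N+\zeta)$. Choose $N$ and $\zeta$ so that $\eta_3\le\tau^2$. Place $B=\max\{k,m\}$ slots in disjoint squares, and spread each grid point uniformly over its grid cell. Proposition~\ref{prop:lb} gives $m=O(k^2\tau^8)$, that is, $m\gtrsim k^{6/7}/\eps^{8/7}$.
\end{proof}

\appendix
\section*{Appendix}
\section{Proof of Proposition~\ref{prop:part}}\label{app}

Fix a cell $I$ of mass $w>0$ and drop the subscript $I$. Put $\rho=\sigma(I)/w$ and $N'=N\,\mathbf 1[N\ge2]$. Let $Y=\omega(N)(D^2-N)/N$ if $N\ge2$, and $Y=0$ otherwise.

\smallskip
\noindent{\bf Conditioning on the count.}
Given $N\ge2$, the variable $D$ is a sum of $N$ independent signs with mean $\rho$. Write $D=N\rho+\xi$ and $T=(\xi^2-\E\xi^2)/N$. Then
\[
(D^2-N)/N=(N-1)\rho^2+2\rho\xi+T.
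\]
Hoeffding's lemma gives $\E e^{t\xi}\le e^{t^2N/2}$. The square of a sub-Gaussian variable is sub-exponential, so there is a universal $K\ge1$ with $\E e^{tT}\le e^{Kt^2}$ for $|t|\le1/K$. Take $c_0=1/(16K)$ and write $\omega=\omega(N)$. By the Cauchy--Schwarz inequality,
\[
\E[e^{-Y}\mid N]\le\exp\big(-\omega(N-1)\rho^2+4\omega^2\rho^2N+2K\omega^2\big).
\]
Here $4\omega N\le(N-1)/2$ and $2K\omega^2\le\lambda^2N/2$. So for every $N\ge0$,
\begin{equation}\label{eq:cond}
\E[e^{-Y}\mid N]\le\exp\big(\tfrac12\lambda^2N'-\tfrac12\rho^2\omega(N)(N-1)_+\big).
\end{equation}
If $\rho=0$, then $Y=\omega T$ for $N\ge2$, and so $\E[e^Y\mid N]\le e^{\lambda^2N'}$.

\smallskip
\noindent{\bf Averaging over the count.}
Now let $N\sim\Poi(w)$. We claim that
\begin{align}
\ln\E e^{\lambda^2N'}&=O(\lambda^2\min\{w,w^2\}),\label{eq:m1}\\
-\ln\E e^{-\rho^2\omega(N)(N-1)_+}&\gtrsim\frac{\lambda\,\sigma(I)^2}{1+\sqrt w+\lambda w}.\label{eq:m2}
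\end{align}
For $w\ge1$, \eqref{eq:m1} follows from $\ln\E e^{\lambda^2N}=w(e^{\lambda^2}-1)\le2\lambda^2w$. For $w<1$, convexity gives $\E e^{\lambda^2N'}-1\le\lambda^2\,\E[e^{N'}-1]=O(\lambda^2w^2)$.

For \eqref{eq:m2}, suppose first that $w\le4$. With probability $\Omega(w^2)$ we have $N\ge2$, and then $\omega(N)(N-1)\ge c_0\lambda$. So the left side is $\Omega(\lambda\rho^2w^2)=\Omega(\lambda\sigma(I)^2)$.

If $w>4$, then $\omega(N)(N-1)_+\ge\omega(w)(N-w/4)/2$ for all $N$. Put $\theta=\rho^2\omega(w)/2\le1$. Then
\[
\E e^{-\theta(N-w/4)}=\exp\big(\theta w/4-w(1-e^{-\theta})\big)\le e^{-\theta w/4}.
\]
Since $\theta w=\frac{c_0}2\lambda\sigma(I)^2/\max\{\sqrt w,\lambda w\}$, this proves \eqref{eq:m2}.

\smallskip
\noindent{\bf Combining the cells.}
Take expectations in \eqref{eq:cond}, using the Cauchy--Schwarz inequality together with \eqref{eq:m1} and \eqref{eq:m2}. The cells of one partition are independent. So the sum $Z_j$ of the variables $Y$ over $\cP_j$ satisfies
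\[
\E e^{-Z_j}\le\exp\big(K'\lambda^2V(\cP_j)-c\lambda S(\cP_j)\big)
\]
for universal constants $K',c>0$. When $p=q$ we also have $\E e^{Z_j}\le\exp(K'\lambda^2V(\cP_j))$.

Now $\lambda^2V(\cP_j)\le L$, and H\"older's inequality gives $\E e^{\pm Z}\le\prod_j(\E e^{\pm Z_j})^{\alpha_j}$. Take $C_0=K'+5$. If $p=q$, Markov's inequality gives $\Pr[Z>C_0L]\le e^{-5L}$. If the signal is at least $C_1\sqrt{vL}=C_1L/\lambda$, then
\[
\Pr[Z\le C_0L]\le\exp\big((C_0+K'-cC_1)L\big)\le e^{-5L}
\]
for $C_1$ large enough. \qed

\end{document}
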